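\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\sbs}{\mathrm{SB}}
\newcommand{\nc}{\mathrm{NC}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\uuu}{\mathcal{U}}

\begin{document}

\title{Exact pairs of universal Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every analytic class of Banach spaces with Schauder bases we construct two spaces whose common subspaces are exactly the subspaces of finite direct sums of members of the class. The same two spaces work for quotients and for complemented subspaces. It follows that, for classes of spaces with bases, Bourgain $X$-genericity and Bossard $X$-genericity coincide for every Banach space $X$. Without any assumption on bases, we deduce that the class of separable spaces not containing $X$ is strongly bounded whenever it has the three-space property and $X$ is not a Schur space.
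\end{abstract}

\maketitle


\section{Introduction}

\noindent \textbf{(A)} A Banach space is \textit{universal} for a class if it contains an isomorphic copy of each member. Such a space may be forced to contain much more. J. Bourgain \cite{Bou} showed that a separable space which is universal for the separable reflexive spaces contains $C[0,1]$. B. Bossard \cite{Bos} gave a descriptive set theoretic explanation: in the standard Borel space $\sbs$ of closed subspaces of $C[0,1]$, the spaces that embed into a given separable space form an analytic set.

S. A. Argyros and P. Dodos \cite{AD} began the study of the converse direction. They call a class $\ccc\subseteq\sbs$ \textit{strongly bounded} if each analytic subset of $\ccc$ has a universal space in $\ccc$. Examples are the reflexive spaces and the spaces with separable dual \cite{DF}, and the class $\nc_X$ of spaces not containing $X$, when $X$ is $C[0,1]$ or a minimal space not containing $\ell_1$ \cite{D}. P. Dodos and J. Lopez-Abad \cite{DL} added the unconditionally saturated spaces, those in which every infinite-dimensional subspace contains an unconditional basic sequence.
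\medskip

\noindent \textbf{(B)} Each of these theorems says that certain unwanted spaces can be kept out of a universal space. The question behind all of them is the following. \textit{Given an analytic class, exactly which spaces can be kept out?}

Finite sums have to appear in the answer, since a space containing $\ell_2$ and $\ell_3$ contains $\ell_2\oplus\ell_3$. For classes of spaces with bases, Argyros and Dodos \cite{AD} showed that a space $X$ which embeds into no finite sum of members can be kept out, provided that $X$ is unconditionally saturated or saturated with hereditarily indecomposable spaces. Our main theorem needs no hypothesis on $X$. It also shows that two fixed universal spaces suffice for all $X$ at once, and it covers quotients and complemented subspaces.

\begin{thm}
\label{main} Let $\aaa$ be a non-empty analytic subset of $\sbs$ whose members have Schauder bases. Then there are Banach spaces $Y_p$ $(1<p<\infty)$ with the following properties.
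\begin{enumerate}
\item[(i)] Each $Y_p$ has a Schauder basis, is isomorphic to its square, and contains a complemented copy of every finite sum of members of $\aaa$.
\item[(ii)] Let $p\neq q$. If $X$ is a subspace of both $Y_p$ and $Y_q$, then $X$ is a subspace of a finite sum of members of $\aaa$. This remains true if ``subspace'' is replaced throughout by ``quotient'', or by ``complemented subspace''.
\item[(iii)] If all members of $\aaa$ are reflexive, or all are unconditionally saturated, then so is each $Y_p$.
\end{enumerate}
\end{thm}

Thus a space that embeds into no finite sum of members embeds into at most one $Y_p$, and fewer than continuum many such spaces can be kept out simultaneously. One space cannot do the work of two in (ii), as the class $\{\ell_r:1<r<\infty\}$ shows.

Conditions (i) and (ii) of the next corollary are the notions of Bourgain $X$-genericity and Bossard $X$-genericity of \cite{AD}.

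\begin{cor}
\label{generic} Let $\ccc$ be any non-empty class of spaces with Schauder bases and let $X$ be any Banach space. The following are equivalent.
\begin{enumerate}
\item[(i)] If $Y$ is separable and universal for $\ccc$, then $X$ embeds into a finite power of $Y$.
\item[(ii)] If $\aaa\subseteq\sbs$ is analytic and contains every member of $\ccc$ up to isomorphism, then $X$ embeds into a finite sum of members of $\aaa$.
\end{enumerate}
\end{cor}

Call a non-empty set $\iii\subseteq\sbs$ an \textit{ideal} if it is closed under isomorphisms, subspaces and finite sums. Borrowing a term attached to C. Spector's theorem on Turing degrees \cite{Sp}, we call two separable spaces an \textit{exact pair} for $\iii$ if $\iii$ consists of the spaces that embed into both. Analyticity can then be expressed in terms of embeddings alone.

\begin{cor}
\label{pair} Let $\iii$ be an ideal in which every member embeds into a member with a Schauder basis. Then $\iii$ is analytic if and only if it has an exact pair.
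\end{cor}

\noindent \textbf{(C)} To treat spaces without bases we use the Bourgain--Pisier construction, as in \cite{D} and \cite{DL}. A \textit{Schur extension} of a space $A$ is a separable space $L\supseteq A$ such that $L/A$ has the Schur property.

\begin{thm}
\label{nobasis} Let $\aaa$ be any non-empty analytic subset of $\sbs$. Then there are spaces $Z_p$ $(1<p<\infty)$ with Schauder bases, each universal for $\aaa$, such that every space which embeds into two of them embeds into a Schur extension of a finite sum of members of $\aaa$.
\end{thm}

A class has the \textit{three-space property} if a separable space $L$ belongs to it whenever some subspace $A$ and the quotient $L/A$ do.

\begin{cor}
\label{appl} The following hold.
\begin{enumerate}
\item[(i)] If $X$ fails the Schur property and $\nc_X$ has the three-space property, then $\nc_X$ is strongly bounded. In particular, $\nc_U$ is strongly bounded, where $U$ is Pe{\l}czy\'{n}ski's universal space with an unconditional basis \cite{P}.
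\item[(ii)] Let $1\leq r<\infty$. If $L_r$ embeds into no finite sum of members of an analytic class, then the class has a separable universal space not containing $L_r$.
\item[(iii)] There are three separable spaces such that a separable Banach space is superreflexive if and only if it embeds into each of them.
\end{enumerate}
\end{cor}

Part (i) includes the two theorems of \cite{D} quoted above; for the three-space property of $\nc_{C[0,1]}$ see \cite{LP}. Part (iii) complements the theorem of E. Odell and Th. Schlumprecht \cite{OS} that some separable reflexive space is universal for the separable superreflexive spaces.

Theorem \ref{nobasis} is weaker than Theorem \ref{main} by a Schur extension, and we do not claim that this loss can be avoided. For complemented copies some hypothesis on $\aaa$ is necessary, because no separable space contains all separable spaces complementably \cite{JS}.
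\medskip

\noindent \textbf{(D)} The idea of placing the members of $\aaa$ on the branches of a tree, and interpolating between a tree space and the convex hull of the unit balls of the branches, is from \cite{AD}; it builds on \cite{DFJP} and \cite{AF}. Like O. Kurka \cite{Ku}, we norm the tree space by a supremum over branches. This is the $c_0$ Baire sum of \cite{DL}.

Three ingredients are added here. We choose the interpolation method so that the dual of $Y_p$ has a norm of the same form. We prove an upper $\ell_p$ estimate for families of vectors that vanish on more and more branches, which by duality applies to functionals as well. Finally, we compare two exponents, as in Pitt's theorem. This comparison replaces all assumptions on the subspaces of $X$.

\subsection{General notation and terminology} Banach spaces are real. Subspaces, quotients and complemented subspaces are understood up to isomorphism, and a \textit{finite sum} is a finite direct sum, with repetitions allowed. For $1<p<\infty$ we write $p'=p/(p-1)$. For Banach space theory we refer to \cite{LT}.

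We use the following facts from \cite{Bos} and \cite{DF}. The spaces that embed into a given separable space, the spaces with a Schauder basis, and the superreflexive spaces form analytic subsets of $\sbs$.

\subsection{Trees} A \textit{tree} $T$ is a non-empty set of non-empty finite sequences from a countable set, closed under taking non-empty initial segments and ordered by extension $\sqsubseteq$. We always assume that $T$ is pruned, that is, every node has a proper extension. The set of infinite branches is $[T]$. A branch is identified with its set of nodes, so every chain is contained in a branch.

A \textit{subtree} is any downward closed subset of $T$. The \textit{cone} at $t$ is $T_t=\{s\in T:t\sqsubseteq s\}$. A set $C\subseteq T$ is \textit{convex} if $s\sqsubseteq w\sqsubseteq t$ and $s,t\in C$ imply $w\in C$. Sets which are closed downwards or upwards are convex. For $z\in\rr^T$ we put $P_Cz=\mathbf{1}_C\cdot z$, and we abbreviate $P_{T_t}$ to $P_t$. The unit vectors of $c_{00}(T)$ are denoted by $e_t$.


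\section{The spaces $Y_p$ and their duals}

The following is a coordinate version of the Schauder tree bases of \cite{AD}.

\begin{defn}
A normed tree is a tree $T$ together with a norm on $c_{00}(\sg)$ for each $\sg\in[T]$, such that $(e_t)_{t\in\sg}$ is a normalized bi-monotone basis and the norms of any two branches $\sg,\tau$ agree on $c_{00}(\sg\cap\tau)$.
\end{defn}

A \textit{chain vector} is an element $z$ of $c_{00}(T)$ supported on a chain. It has a well-defined norm $|z|$. The completion of $c_{00}(\sg)$ is denoted by $X_\sg$.

The \textit{dual normed tree} $T^*$ has the same nodes, with
\[ |f|^*=\sup\Big\{\sum_t f(t)z(t): z\in c_{00}(\sg),\ |z|\leq 1\Big\} \qquad (f\in c_{00}(\sg)). \]
By bi-monotonicity, $T^*$ is again a normed tree.

Fix a normed tree $T$. For $z\in c_{00}(T)$ put
\[ \|z\|_\infty=\sup_{\sg\in[T]}|P_\sg z|, \qquad
\|z\|_1=\inf\Big\{\sum_{j=1}^n|z_j|: z=\sum_{j=1}^n z_j,\ z_j \text{ chain vectors}\Big\}. \]

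\begin{fact}
\label{basic} The following hold for $z\in c_{00}(T)$.
\begin{enumerate}
\item[(a)] If $C$ is convex, then $P_C$ is a contraction for both norms.
\item[(b)] $\|z\|_\infty\leq\|z\|_1$, and both equal $|z|$ if $z$ is a chain vector.
\item[(c)] If $A$ is an antichain, then $\sum_{t\in A}\|P_tz\|_\infty\leq\|z\|_1$. If moreover $z$ is supported on $\bigcup_{t\in A}T_t$, then $\|z\|_\infty=\sup_{t\in A}\|P_tz\|_\infty$.
\end{enumerate}
\end{fact}
\begin{proof}
A convex set meets each branch in an interval, so (a) and (b) follow from bi-monotonicity. Part (c) holds because a branch meets at most one of the cones $T_t$, $t\in A$.
\end{proof}

For $z\in c_{00}(T)$ and $u>0$ define
\[ k_z(u)=\inf\big\{u^{-1}\|a\|_1+\|b\|_\infty: z=a+b,\ a,b\in c_{00}(T)\big\}. \]
For arbitrary $z\in\rr^T$, let $k_z(u)$ and $\|z\|_\infty$ be the suprema of $k_{P_Sz}(u)$ and $\|P_Sz\|_\infty$ over all finite subtrees $S$. By Fact \ref{basic}(a), both quantities increase with $S$. The following properties are immediate on $c_{00}(T)$ and pass to these suprema.
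\begin{enumerate}
\item[(K1)] For fixed $u$, the map $z\mapsto k_z(u)$ is subadditive and absolutely homogeneous, and $k_{P_Cz}\leq k_z$ for convex $C$.
\item[(K2)] $k_z(u)$ is non-increasing in $u$, and $u\,k_z(u)$ is non-decreasing.
\item[(K3)] $k_z(u)=\|z\|_\infty$ for $0<u\leq 1$.
\end{enumerate}

\begin{defn}
For $1<p<\infty$ and $z\in\rr^T$ put
\[ \|z\|_p=\Big(\int_0^\infty k_z(u)^p\,du\Big)^{1/p}. \]
Let $\widehat{Y}_p(T)$ be the normed space of all $z\in\rr^T$ with $\|z\|_p<\infty$, and let $Y_p=Y_p(T)$ be the completion of $c_{00}(T)$ in this norm.
\end{defn}

For a chain vector we have $k_z(u)=\min\{1,1/u\}\,|z|$, and hence
\begin{equation}
\label{chain} \|z\|_p=(p')^{1/p}|z|.
\end{equation}
In particular the norm is finite on $c_{00}(T)$. By (K3) we have $\|z\|_\infty\leq\|z\|_p$. By monotone convergence, $\|z\|_p=\sup_S\|P_Sz\|_p$, the supremum being over finite subtrees.

By (K1), $P_C$ is a contractive projection on $Y_p$ for each convex $C$. Therefore $(e_t)$ is a Schauder basis of $Y_p$ in any enumeration of $T$ that lists each node after its predecessors, and $Y_p$ is isometrically contained in $\widehat{Y}_p(T)$.

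\begin{fact}
\label{finite} Let $\sg_1,\dots,\sg_n\in[T]$ and $C=\sg_1\cup\dots\cup\sg_n$. Then $P_CY_p$ is a complemented subspace of $X_{\sg_1}\oplus\dots\oplus X_{\sg_n}$. If the branches are pairwise disjoint, then $P_CY_p$ is isomorphic to this sum.
\end{fact}
\begin{proof}
The convex sets $C_j=\sg_j\setminus\bigcup_{l<j}\sg_l$ partition $C$, so $P_CY_p$ is the direct sum of the spaces $P_{C_j}Y_p$. By (\ref{chain}), $P_{C_j}Y_p$ is isomorphic to the complemented subspace $P_{C_j}X_{\sg_j}$ of $X_{\sg_j}$.
\end{proof}

\begin{lem}
\label{dual} The map $f\mapsto (f(e_t))_{t\in T}$ is an isomorphic embedding of $Y_p(T)^*$ into $\widehat{Y}_{p'}(T^*)$. For convex $C$ it carries $P_C^*$ to $P_C$.
\end{lem}
\begin{proof}
We use the duality theorem for real interpolation \cite[Theorem 3.7.1]{BL}. For two norms $E,G$ on a finite-dimensional space and $0<\theta<1$, it gives
\[ (E,G)_{\theta,p}^*=(E^*,G^*)_{\theta,p'}=(G^*,E^*)_{1-\theta,p'}, \]
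with equivalence constants depending only on $\theta$ and $p$.

Let $S$ be a finite subtree, and put $E=(\rr^S,\|\cdot\|_1)$ and $G=(\rr^S,\|\cdot\|_\infty)$. For $z\in\rr^S$, Fact \ref{basic}(a) allows the decompositions defining $\|z\|_1$ and $k_z$ to be taken inside $\rr^S$. So the $K$-functional of $(E,G)$ is $u\,k_z(u)$, and $\|\cdot\|_p$ is the norm of $(E,G)_{1/p',p}$.

The unit ball of $E$ is the convex hull of the chain vectors $z\in\rr^S$ with $|z|\leq1$. The unit ball of $G$ is the polar of the set of chain vectors $f\in\rr^S$ with $|f|^*\leq1$. Hence $E^*$ carries the norm $\|\cdot\|_\infty$ of $T^*$, and $G^*$ carries the norm $\|\cdot\|_1$ of $T^*$. It follows that $(G^*,E^*)_{1/p,p'}$ carries the norm $\|\cdot\|_{p'}$ of $T^*$.

Thus for $f\in Y_p^*$ the norm of $f|_{\rr^S}$ is equivalent, uniformly in $S$, to the norm of $(f(e_t))_{t\in S}$ in $\widehat{Y}_{p'}(T^*)$. Take the supremum over $S$. The last assertion is clear.
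\end{proof}


\section{Upper estimates away from the branches}

\subsection{Definitions and statement of the estimate}
We keep the normed tree $T$ fixed. Let $I$ be the set of pairs $i=(F_i,m_i)$, where $F_i$ is a non-empty finite subset of $[T]$ and $m_i\geq1$ is an integer. Put
\[ P_i=P_{\bigcup F_i} \quad\text{and}\quad Q_i=\id-P_i. \]
Both are contractive projections, on $Y_p$ and on $\widehat{Y}_p(T)$, for every $p$.

Fix an ultrafilter $\uuu$ on $I$ containing all sets $\{i:F_i\supseteq F,\ m_i\geq m\}$. Let $\uuu^N$ be the iterated product ultrafilter on $I^N$. A limit along $\uuu^N$ is the iterated limit $\lim_{i_1\to\uuu}\cdots\lim_{i_N\to\uuu}$. The words \textit{almost all} refer to $\uuu$ or to $\uuu^N$.

\begin{defn}
Let $1<r<\infty$. A bounded family $(x_i)_{i\in I}$ in a normed space has an upper $r$-estimate if there is a constant $K$ such that, for every $N\geq1$,
\[ \lim_{\uuu^N}\ \max_{\ee_n=\pm1}\Big\|\sum_{n=1}^N\ee_nx_{i_n}\Big\|\leq KN^{1/r}. \]
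\end{defn}

This property is preserved by bounded operators, and by adding a bounded family whose norms tend to $0$ along $\uuu$. If $J$ is an isomorphic embedding and $(Jx_i)$ has an upper $r$-estimate, then so does $(x_i)$.

\begin{lem}
\label{pairing} Let $1<p<q<\infty$. If $(x_i)$ has an upper $q$-estimate in $X$ and $(x_i^*)$ has an upper $p'$-estimate in $X^*$, then $\lim_\uuu x_i^*(x_i)=0$.
\end{lem}
\begin{proof}
The average of $(\sum_n\ee_nx^*_{i_n})(\sum_n\ee_nx_{i_n})$ over all choices of signs is $\sum_nx^*_{i_n}(x_{i_n})$. Passing to the limit along $\uuu^N$, we get
\[ N\,\big|\lim_\uuu x_i^*(x_i)\big|\leq KN^{1/q+1/p'} \]
with $K$ independent of $N$. The exponent is less than $1$.
\end{proof}

The main result of this section is the following.

\begin{prop}
\label{key} Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] If $(z_i)$ is bounded in $\widehat{Y}_p(T)$, then $(Q_iz_i)$ has an upper $p$-estimate.
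\item[(ii)] If $(f_i)$ is bounded in $Y_p^*$, then $(Q_i^*f_i)$ has an upper $p'$-estimate.
\end{enumerate}
\end{prop}

\subsection{Separating the large parts}

\begin{lem}
\label{width} Let $\|z\|_p\leq1$ and $\delta>0$. If $A$ is an antichain and $\|P_tz\|_\infty>\delta$ for all $t\in A$, then $A$ has at most $\delta^{-p}$ elements.
\end{lem}
\begin{proof}
We may assume that $A$ has $m$ elements, where $1\leq m<\infty$. Replacing $z$ by $P_Sz$ for a large finite subtree $S$, we may also assume that $z\in c_{00}(T)$. If $z=a+b$, then Fact \ref{basic} gives
\[ m\delta\leq\sum_{t\in A}\|P_ta\|_\infty+\sum_{t\in A}\|P_tb\|_\infty\leq\|a\|_1+m\|b\|_\infty. \]
Hence $k_z(m)\geq\delta$. By (K2), $m\delta^p\leq\|z\|_p^p\leq1$.
\end{proof}

The next lemma plays the role that \cite[Lemma 17]{AD} plays for $\ell_2$ Baire sums.

\begin{lem}
\label{separate} Suppose that $\|z_i\|_p\leq1$ and $P_iz_i=0$ for all $i\in I$. Let $N\geq1$ and $\delta>0$. Then for almost all $(i_1,\dots,i_N)$, every vector $w=\sum_{n=1}^N\ee_nz_{i_n}$ with $\ee_n=\pm1$ satisfies
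\[ k_w(u)\leq2\max_{n\leq N}k_{z_{i_n}}(u/N)+2N\delta \qquad\text{for all } u>0. \]
\end{lem}
\begin{proof}
Put
\[ D=\big\{t\in T:\lim_\uuu\|P_tz_i\|_\infty>\delta\big\}. \]
This set is downward closed. By Lemma \ref{width}, its antichains have at most $\delta^{-p}$ elements. Choose an antichain $B\subseteq D$ of the largest possible size. Every node of $D$ is comparable with a node of $B$. For $t\in B$, the nodes of $D$ extending $t$ form a chain, since otherwise $t$ could be replaced by two incomparable extensions. So $D$ is covered by finitely many branches. As $P_iz_i=0$, it follows that $z_i$ vanishes on $D$ for almost all $i$.

Let $M$ be the antichain of minimal nodes of $T\setminus D$. The cones $T_t$, $t\in M$, partition $T\setminus D$. By Lemma \ref{width}, each set
\[ A_i=\{t\in M:\|P_tz_i\|_\infty>2\delta\} \]
is finite. A fixed $t\in M$ is not in $D$, so $t\notin A_j$ for almost all $j$. Hence, for each $i$, the set $A_j$ is disjoint from $A_i$ for almost all $j$. Consequently, for almost all $(i_1,\dots,i_N)$, the vectors $z_{i_n}$ vanish on $D$ and the sets $A_{i_n}$ are pairwise disjoint. Fix such a tuple.

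Put $C_n=\bigcup_{t\in A_{i_n}}T_t$ and $v_n=P_{C_n}z_{i_n}$. The sets $C_n$ are convex, and no branch meets two of them. By Fact \ref{basic}(c), applied on finite subtrees, $\|z_{i_n}-v_n\|_\infty\leq2\delta$. Writing $v=\sum_n\ee_nv_n$, we obtain from (K1)--(K3) that
\begin{equation}
\label{error} k_w\leq k_v+2N\delta.
\end{equation}

Let $S$ be a finite subtree and take decompositions $P_Sv_n=a_n+b_n$ in $c_{00}(T)$. Applying $P_{C_n}$, which increases neither norm, we may assume that $a_n$ and $b_n$ are supported on $C_n$. Then $\|\sum_n\ee_nb_n\|_\infty=\max_n\|b_n\|_\infty$, and so
\[ k_{P_Sv}(u)\leq\frac1u\sum_{n=1}^N\|a_n\|_1+\max_n\|b_n\|_\infty
\leq2\max_n\Big(\frac Nu\|a_n\|_1+\|b_n\|_\infty\Big). \]
Take the infimum over the decompositions and then the supremum over $S$. This gives
\[ k_v(u)\leq2\max_nk_{v_n}(u/N)\leq2\max_nk_{z_{i_n}}(u/N). \]
Together with (\ref{error}), this is the required inequality.
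\end{proof}

\subsection{Proof of Proposition \ref{key}}
By Lemma \ref{dual}, part (ii) follows from part (i) applied to $T^*$ and $p'$. To prove (i), we may assume that $\|z_i\|_p\leq1$ and $z_i=Q_iz_i$. In this proof $\|\cdot\|$ denotes the norm of $L_p(0,\infty)$.

By (K2) and (K3), the functions $k_{z_i}$ take values in $[0,1]$ and are constant on $(0,1]$. For $1\leq u\leq v$ they satisfy
\[ 0\leq k_{z_i}(u)-k_{z_i}(v)\leq1-u/v\leq v-u. \]
They are therefore equicontinuous, and they converge along $\uuu$, uniformly on bounded intervals, to a function $\kappa$ with $\|\kappa\|\leq1$.

Put $h_i=|k_{z_i}-\kappa|$. Then $\|h_i\|\leq2$, and $h_i\to0$ uniformly on bounded intervals. For every $g\in L_p(0,\infty)$ we have
\[ \lim_\uuu\|g+h_i\|^p\leq\|g\|^p+2^p. \]
Indeed, this is clear when $g$ has bounded support, and the general case follows by approximation. By induction on $N$,
\begin{equation}
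\label{escape} \lim_{\uuu^N}\Big\|\sum_{n=1}^Nh_{i_n}\Big\|\leq2N^{1/p}.
\end{equation}

Fix $N$. Choose $R>0$ with $N\|\kappa\mathbf{1}_{(R,\infty)}\|\leq1$, and then $\delta>0$ with $2N\delta R^{1/p}\leq1$. Write $w=\sum_{n=1}^N\ee_nz_{i_n}$.

By (K1) we have $k_w\leq N\kappa+\sum_nh_{i_n}$. So (\ref{escape}) yields
\[ \lim_{\uuu^N}\max_{\ee}\|k_w\mathbf{1}_{(R,\infty)}\|\leq1+2N^{1/p}. \]
On $(0,R]$ we use Lemma \ref{separate} and the uniform convergence to $\kappa$. They give
\[ \lim_{\uuu^N}\max_{\ee}\|k_w\mathbf{1}_{(0,R]}\|
\leq2\Big(\int_0^R\kappa(u/N)^p\,du\Big)^{1/p}+2N\delta R^{1/p}\leq2N^{1/p}+1. \]
Adding the two bounds, we get $\lim_{\uuu^N}\max_\ee\|w\|_p\leq6N^{1/p}$. \qed

\subsection{Reflexivity and subspaces}
We next check that $Y_p$ keeps two features of the amalgamations of \cite{AD}.

\begin{cor}
\label{structure} Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] If every $X_\sg$ is reflexive, then $Y_p$ is reflexive.
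\item[(ii)] Every closed subspace of $Y_p$ embeds into some $P_iY_p$ or contains $\ell_p$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Let $\psi\in Y_p^{**}$. Choose $f_i$ in the unit ball of $Y_p^*$ with $\psi(Q_i^*f_i)\geq\frac12\|Q_i^{**}\psi\|$. By Proposition \ref{key}(ii), there is $K$ with $N\lim_\uuu\psi(Q_i^*f_i)\leq KN^{1/p'}$ for all $N$. So $\lim_\uuu\|\psi-P_i^{**}\psi\|=0$. By Fact \ref{finite}, $P_i$ has reflexive range, and hence $P_i^{**}\psi\in Y_p$. Thus $\psi\in Y_p$.

(ii) Let $Z$ be a closed subspace on which no $P_i$ is bounded below. Choose unit vectors $z_i\in Z$ with $\|P_iz_i\|_p\leq1/m_i$, and unit functionals $f_i\in Y_p^*$ with $f_i(z_i)=1$. Then $\lim_\uuu(Q_i^*f_i)(z_i)=1$. By Proposition \ref{key}(ii) and Lemma \ref{pairing}, $(z_i)$ has no upper $q$-estimate for any $q>p$.

On the other hand, apply Lemma \ref{separate} to $(Q_iz_i)$ with $u=1$, and let $\delta\to0$. This gives
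\[ \lim_{\uuu^N}\max_\ee\Big\|\sum_{n=1}^N\ee_nz_{i_n}\Big\|_\infty\leq2 \qquad\text{for all } N. \]
So $\|\cdot\|_\infty$ and $\|\cdot\|_p$ are not equivalent on $Z$. Choose unit vectors $y_n\in Z$ with $\|y_n\|_\infty\to0$.

The functions $k_{y_n}$ have norm $1$ in $L_p$ and tend to $0$ uniformly. After passing to a subsequence, there are pairwise disjoint intervals $J_n$ with $\sum_n\|k_{y_n}\mathbf{1}_{J_n^c}\|_{L_p}\leq1/4$. For a finite sum $y=\sum_na_ny_n$, property (K1) gives
\[ \Big|k_y-\sum_n|a_n|\,k_{y_n}\mathbf{1}_{J_n}\Big|\leq\sum_n|a_n|\,k_{y_n}\mathbf{1}_{J_n^c}. \]
Therefore $\frac12\|(a_n)\|_{\ell_p}\leq\|y\|_p\leq\frac54\|(a_n)\|_{\ell_p}$.
\end{proof}


\section{The main results}

\subsection{Proof of Theorem \ref{main}}
Analyticity enters through the following result, stated here in our terminology.

\begin{lem}[{\cite[Proposition 83]{AD}; see also \cite[Lemma 32]{D}}]
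\label{coding} Let $\aaa$ be a non-empty analytic subset of $\sbs$ whose members have Schauder bases. Then there is a normed tree $T_0$ such that the spaces $X_\sg$, $\sg\in[T_0]$, are up to isomorphism exactly the members of $\aaa$.
\end{lem}

Let $T$ be the disjoint union of countably many mutually incomparable copies of $T_0$, and put $Y_p=Y_p(T)$.

We know that $Y_p$ has a basis. Splitting the copies of $T_0$ into two infinite families shows that $Y_p$ is isomorphic to $Y_p\oplus Y_p$. Any finite list of members of $\aaa$ can be realized on pairwise disjoint branches, so by Fact \ref{finite} their sum is complemented in $Y_p$. This proves (i).

Part (iii) follows from Corollary \ref{structure} and Fact \ref{finite}, because finite sums of unconditionally saturated spaces are unconditionally saturated \cite{DL}.

For (ii), assume that $p<q$ and put
\[ W_i=P_iY_p\oplus P_iY_q. \]
By Fact \ref{finite}, $W_i$ is a complemented subspace of a finite sum of members of $\aaa$. It is therefore enough to show that $X$ is a subspace, a quotient or a complemented subspace, respectively, of some $W_i$.
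\medskip

\noindent \textsc{Case 1.} \textit{There are isomorphic embeddings $J_p:X\to Y_p$ and $J_q:X\to Y_q$.} Suppose that none of the operators $x\mapsto(P_iJ_px,P_iJ_qx)\in W_i$ is bounded below. Choose unit vectors $x_i\in X$ with
\[ \|P_iJ_px_i\|_p+\|P_iJ_qx_i\|_q\leq1/m_i. \]
By Proposition \ref{key}(i), $(Q_iJ_qx_i)$ has an upper $q$-estimate. Hence so do $(J_qx_i)$ and $(x_i)$.

Since $J_p$ is bounded below, there are $c>0$ and unit functionals $f_i\in Y_p^*$ with $f_i(J_px_i)\geq c$. By Proposition \ref{key}(ii), the family $x_i^*=J_p^*Q_i^*f_i$ has an upper $p'$-estimate. But $x_i^*(x_i)\geq c-1/m_i$, which contradicts Lemma \ref{pairing}.
\medskip

\noindent \textsc{Case 2.} \textit{There are surjective operators $R_p:Y_p\to X$ and $R_q:Y_q\to X$.} Suppose that none of the operators $W_i\ni(y,z)\mapsto R_py+R_qz$ is onto. Then none of their adjoints is bounded below. So there are unit functionals $x_i^*\in X^*$ with
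\[ \|P_i^*R_p^*x_i^*\|+\|P_i^*R_q^*x_i^*\|\leq1/m_i. \]
By Proposition \ref{key}(ii), $(Q_i^*R_p^*x_i^*)$ has an upper $p'$-estimate. Hence so does $(R_p^*x_i^*)$, and so does $(x_i^*)$, because $R_p^*$ is an isomorphic embedding.

Since $R_q$ is onto, there are $c>0$ and vectors $z_i$ in the unit ball of $Y_q$ with $x_i^*(R_qz_i)\geq c$. By Proposition \ref{key}(i), the family $x_i=R_qQ_iz_i$ has an upper $q$-estimate. Again $x_i^*(x_i)\geq c-1/m_i$, which contradicts Lemma \ref{pairing}.
\medskip

\noindent \textsc{Case 3.} \textit{For $r=p,q$ there are operators $J_r:X\to Y_r$ and $R_r:Y_r\to X$ with $R_rJ_r=\id_X$.} Put $V=J_pR_q:Y_q\to Y_p$, so that $R_pVJ_q=\id_X$. Choose $z_i$ and $f_i$ in the unit balls of $Y_q$ and $Y_p^*$ with
\[ f_i(Q_iVQ_iz_i)\geq\tfrac12\|Q_iVQ_i\|. \]
The family $(VQ_iz_i)$ has an upper $q$-estimate, and $(Q_i^*f_i)$ has an upper $p'$-estimate. By Lemma \ref{pairing}, $\lim_\uuu\|Q_iVQ_i\|=0$.

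Choose $i$ with $\|R_pQ_iVQ_iJ_q\|<1$. Then the operator
\[ \id_X-R_pQ_iVQ_iJ_q=R_pP_iVJ_q+R_pQ_iVP_iJ_q \]
is invertible. The first term on the right factors through $P_iY_p$, and the second through $P_iY_q$. So $\id_X$ factors through $W_i$, which means that $X$ is a complemented subspace of $W_i$. \qed

\subsection{Proofs of Corollary \ref{generic} and Corollary \ref{pair}}

\begin{proof}[Proof of Corollary \ref{generic}]
To get (i) from (ii), take for $\aaa$ the analytic set of spaces that embed into $Y$.

Conversely, assume (i) and let $\aaa$ be as in (ii). The members of $\aaa$ that have a basis form a non-empty analytic set; apply Theorem \ref{main} to it. The spaces $Y_2$ and $Y_3$ are universal for $\ccc$ and isomorphic to their finite powers. So $X$ embeds into both, and therefore into a finite sum of members of $\aaa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pair}]
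An ideal with an exact pair is the intersection of two analytic sets. If $\iii$ is analytic, apply Theorem \ref{main} to its members that have a basis. Then $Y_2$ and $Y_3$ form an exact pair for $\iii$.
\end{proof}

\subsection{Classes without bases}

\begin{proof}[Proof of Theorem \ref{nobasis}]
Bourgain and Pisier \cite[Theorem 2.1]{BP} associate with every separable space $A$ an $\mathcal{L}_\infty$-space $\mathcal{L}_2[A]$ which is a Schur extension of $A$. Being a separable $\mathcal{L}_\infty$-space, it has a Schauder basis \cite{JRZ}. By \cite[Theorem 16]{D}, the set of pairs $(A,L)\in\sbs\times\sbs$ with $L$ isometric to $\mathcal{L}_2[A]$ is analytic. Hence
\[ \aaa'=\{L\in\sbs: L \text{ is isometric to } \mathcal{L}_2[A] \text{ for some } A\in\aaa\} \]
is analytic. Let $Z_p$ be the spaces that Theorem \ref{main} provides for $\aaa'$. They are universal for $\aaa$. Finite sums of Schur spaces are Schur spaces, so every finite sum of members of $\aaa'$ is a Schur extension of a finite sum of members of $\aaa$.
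\end{proof}

\begin{proof}[Proof of Corollary \ref{appl}]
Whenever $A$ is a closed subspace of $L$, we write $\pi:L\to L/A$ for the quotient map.
\medskip

(i) Let $\aaa\subseteq\nc_X$ be analytic and non-empty. Separable Schur spaces belong to $\nc_X$. By the three-space property, so do all Schur extensions of finite sums of members of $\aaa$. By Theorem \ref{nobasis}, at least one of $Z_2$ and $Z_3$ belongs to $\nc_X$.

The space $U$ contains every space with an unconditional basis, so it is not a Schur space. It remains to check the three-space property for $\nc_U$. We may assume that the basis $(u_n)$ of $U$ is normalized and $1$-unconditional.

Suppose that $L$ contains $U$ and $L/A$ does not. The sum of countably many copies $U_n$ of $U$ with respect to $(u_n)$ has an unconditional basis. Hence there is an isomorphic embedding $J$ of this sum into $L$. The operator $\pi J$ is bounded below on no $U_n$. So there are unit vectors $x_n\in U_n$ for which $\|\pi Jx_n\|$ tends to $0$ as fast as we wish. The sequence $(x_n)$ is isometrically equivalent to $(u_n)$. By the principle of small perturbations \cite[Proposition 1.a.9]{LT}, $A$ contains $U$.
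\medskip

(ii) By Theorem \ref{nobasis}, it suffices to show that if $J$ embeds $L_r[0,1]$ into a Schur extension $L$ of $A$, then $A$ contains $L_r$. We adapt the argument given for $C(2^\nn)$ in \cite[\S3]{D}.

Let $(\rho_n)$ be the Rademacher functions. If $E$ is a finite union of dyadic intervals, then $(\mathbf{1}_E\rho_n)$ is weakly null in $L_r$, and so $\|\pi J(\mathbf{1}_E\rho_n)\|\to0$.

Start with $E_\varnothing=[0,1]$. Given $E_s$ for a finite binary sequence $s$, put $h_s=\mathbf{1}_{E_s}\rho_n$ for a large $n$. We take $n$ so large that $E_{s0}=\{h_s=1\}$ and $E_{s1}=\{h_s=-1\}$ have equal measure, and that $\|\pi Jh_s\|$ is below a bound prescribed in advance.

The family $(h_s)$ has the joint distribution of the non-constant Haar functions. It is therefore a basic sequence whose closed span is isometric to the mean zero subspace of $L_r$, and that subspace contains $L_r$. If the prescribed bounds are small enough, then $(Jh_s)$ is equivalent to a sequence in $A$.
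\medskip

(iii) Let $Z_2$ and $Z_3$ be given by Theorem \ref{nobasis} for the class of separable superreflexive spaces. Let $Z$ be a separable reflexive space which is universal for this class \cite{OS}. Every separable superreflexive space embeds into all three.

Conversely, suppose that $X$ embeds into all three. Then $X$ is reflexive, and we may regard it as a subspace of a Schur extension $L$ of a superreflexive space $A$. The operator $\pi|_X$ maps a reflexive space into a Schur space, so it is compact. Choose closed finite-codimensional subspaces $X_n\subseteq X$ with $\|\pi|_{X_n}\|\leq1/n$.

Suppose that $X$ is not superreflexive. Then no $X_n$ is. By James' characterization \cite{Ja}, there are $x_1,\dots,x_n$ in the unit ball of $X_n$ and $f_1,\dots,f_n$ in the unit ball of $X_n^*$ such that $f_j(x_l)=1/2$ for $j\leq l$ and $f_j(x_l)=0$ for $j>l$. An ultraproduct of the spaces $X_n$ along a free ultrafilter on $\nn$ then contains infinite sequences of this kind, so it is not reflexive.

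However, each unit vector of $X_n$ is at distance at most $1/n$ from $A$. The ultraproduct is therefore a subspace of the corresponding ultrapower of $A$, which is reflexive. This contradiction shows that $X$ is superreflexive.
\end{proof}


\end{document}
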